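\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algpseudocode}

\newcommand{\bs}{\mathrm{bs}}
\newcommand{\fil}{\mathrm{fill}}
\newcommand{\str}{\mathrm{stretch}}

\begin{document}
\mainmatter

\title{Minimal Indices for Successor Search\\ without Bit Selectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Minimal Indices without Bit Selectors}
\institute{}
\maketitle

\begin{abstract}
Cohen, Fiat, Hershcovitch and Kaplan showed that an index of
$O(n\log w)$ bits supports successor search among $n$ keys of $w$ bits
with an optimal number of probes and $O(\log w)$ further operations.
The core of their result is a deterministic index of $O(1)$ words for
$w/\log w$ keys, searched in $O(\log w)$ operations without
multiplication. Their proof combines a seven-phase bit selector with a
path decomposition of a blind trie.

We give a short proof of the same bounds that uses neither. The index
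is a list of the edges of the trie, sorted by the bit position that they
test. In this order a single loop aligns the query with the list, and
any root-to-leaf path can be masked out and compared with the query in
constant time.
\end{abstract}

\section{Introduction}

In the successor problem we are given a static set $S$ of $n$ keys, each
$w$ bits long, and a query $x$ asks for the smallest key that is at
least $x$. The keys are kept in a sorted array, and everything else that
is stored is the \emph{index}. The costs of interest are the size of the
index, the number of memory accesses (\emph{probes}) per query, how many
of these read the keys, and the total number of operations.

Fusion trees \cite{FW} answer a query in $O(\log_w n)$ time, and
$y$-fast tries \cite{Willard} in $O(\log w)$ time. P\v{a}tra\c{s}cu and
Thorup \cite{PT06} found the optimal number of probes in linear space
for all $n$ and $w$. The probabilistic $z$-fast trie \cite{BBPV09} needs
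an index of only $O(n\log w)$ bits, but it makes $O(\log w)$ probes in
expectation. Cohen, Fiat, Hershcovitch and Kaplan \cite{CFHK} obtained
this index size together with the optimal number of probes. They split
the keys into groups of $w/\log w$ and index each group by a structure
of $O(1)$ words, which they call a \emph{$\gamma$-node}.

A $\gamma$-node represents a blind (Patricia) trie
\cite{Morrison,FG}. Ajtai, Fredman and Koml\'os \cite{AFK} had already
observed that such a trie on $w/\log w$ keys fits in $O(1)$ words. The
difficulty is to search it with ordinary instructions. Grossi et al.\
\cite{GORR} use lookup tables of size $2^{\Theta(w)}$.
P\v{a}tra\c{s}cu and Thorup \cite{PT14} use multiplication and store a
mask for each root-to-leaf path, in nodes of $w^{1/4}$ keys. Recently
Domingues \cite{Dom} reduced the space of their dynamic index, again
using multiplication, to $O(w^\epsilon/\epsilon)$ bits per key with time
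$O(1/\epsilon)$, and to less with $O(\sqrt{\log w})$ probes to the keys.
Table~\ref{tab:nodes} compares the indices of $O(1)$ words.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Index & Keys & Operations & Instructions\\
\hline
Packed trie \cite{AFK} & $w/\log w$ & $O(1)$ & arbitrary (cell probe model)\\
Fusion nodes \cite{FW,PT14} & $w^{\Theta(1)}$, at most $w^{1/4}$ & $O(1)$ & with multiplication\\
$\gamma$-node (\cite{CFHK}, this paper) & $w/\log w$ & $O(\log w)$ & without multiplication\\
\hline
\end{tabular}
\smallskip
\caption{Indices of $O(1)$ words that make $O(1)$ probes to the keys.}
\label{tab:nodes}
\end{table}

The only construction known to us with all the guarantees of a
$\gamma$-node is that of Cohen et al. Our contribution is a simpler one.
It is proved from scratch in Sections~\ref{sec:stretch}
and~\ref{sec:gamma}.

\section{High level overview of the results and their implications}

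\noindent{\bf Computation model:}
We work on a RAM with $w$-bit words, $w\ge2$. The \emph{basic
operations} are addressing, conditional jumps, addition, subtraction,
shifts ($\ll$, $\gg$) and bitwise Boolean operations ($\wedge$, $\vee$,
$\oplus$, $\neg$). A query uses $O(1)$ registers. Space is allocated in
whole words, so for $n<w/\log w$ a bound of $O(n\log w)$ bits means
$O(1)$ words, as it does for the construction in \cite{CFHK}. Logarithms
are to base~2, and the \emph{rank} of $x$ is the number of keys smaller
than $x$.

\begin{theorem}[$\gamma$-nodes \cite{CFHK}]\label{thm:node}
Every sorted array of $k\le w/\log w$ keys has a deterministic index of
$O(1)$ words that supports the following queries in $O(\log w)$ basic
operations in the worst case.
\begin{enumerate}
\item Given $x$, find its rank and its successor, reading at most two keys.
\item Given a prefix $p$ of some key, find the ranks of the first and
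last keys that start with $p$, reading no key.
\end{enumerate}
\end{theorem}

\subsection{Succinct successor data structure}

The passage from $w/\log w$ keys to $n$ keys is the standard bucketing
argument, as in \cite{CFHK}. It is the only place where the proof relies
on outside results. Put $\lg z=\lceil\log(z+2)\rceil$, $a=\lg w$, and
\[
\tau(n)=1+\min\left\{\log_w n,\ \ \lg\frac{w-\log n}{a},\ \
\frac{\lg\frac wa}{\lg\bigl(\frac{a}{\lg n}\lg\frac wa\bigr)},\ \
\frac{\lg\frac wa}{\lg\bigl(\lg\frac wa\big/\lg\frac{\lg n}{a}\bigr)}
\right\}.
\]
P\v{a}tra\c{s}cu and Thorup \cite{PT06} prove that, with multiplication,
$O(n)$ words suffice to answer predecessor queries (equivalently,
successor queries) deterministically in $O(\tau(n))$ operations. They
also prove that deterministic queries in $O(n)$ words require
$\Omega(\tau(n))$ probes. We further use the static dictionary of
\cite{FKS}, which takes linear space and constant worst-case query time.

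\begin{theorem}[\cite{CFHK}]\label{thm:main}
On a RAM with multiplication, every sorted array of $n$ keys has an index
of $O(n\log w)$ bits that answers successor queries deterministically
with $O(\tau(n))$ probes and $O(\tau(n)+\log w)$ operations. At most two
of the probes read the array. The number of probes is optimal for linear
space, up to a constant factor.
\end{theorem}

\begin{proof}
Cut the array into $N$ consecutive groups of $\lfloor w/\log w\rfloor$
keys, the last possibly smaller, and build a $\gamma$-node for each.
Store copies of the group maxima in the structure of \cite{PT06}. Store
also a dictionary that maps each maximum to the $\gamma$-node and the
starting rank of its group. This takes $O(N)$ words, that is,
$O(n\log w)$ bits. The successor of $x$ among the maxima identifies the
group that contains the successor of $x$ in $S$, if there is one, and the
$\gamma$-node completes the query.

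It remains to compare $\tau(N)$ with $\tau(n)$. The second term of the
minimum grows by $O(1)$ when $n$ is replaced by $N$, because
$\log N\ge\log n-a$. The other three terms are nondecreasing in $n$.
Hence $\tau(N)=O(\tau(n))$. The array and the index together occupy
$O(n)$ words, so the lower bound of \cite{PT06} applies. \qed
\end{proof}

A fusion tree or a $y$-fast trie on the maxima gives, in the same way,
the other two combinations listed in \cite{CFHK}.

\smallskip
\noindent{\bf The weak prefix search problem:}
Here the query is a prefix $p$ of some key, and the answer is the range
of ranks of the keys that start with $p$. The first such key is the
successor of $p0\cdots0$. We find its group from the maxima, and its rank
from part~2 of Theorem~\ref{thm:node}. The last such key is found
symmetrically from $p1\cdots1$, using a predecessor structure on the
group minima. The array is never read, so the total space is
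$O(n\log w)$ bits, matching the lower bound of \cite{BBPV10}.

\subsection{Replacing the bit selector}

Like Cohen et al., we carry out a blind search as a binary search over
the leaves of the trie. Each step compares the labels on one
root-to-leaf path with the corresponding bits of the query.

In \cite{CFHK} these bits are made contiguous. The trie is cut into
disjoint paths according to the binary search, and each step splices one
of them onto a piece of an earlier path. The bits of the query must
therefore be rearranged in an essentially arbitrary order, with
repetitions. This is the task of the bit selector, whose seven phases
include three Bene\v{s} networks.

The observation behind our proof is that the bits of a path need not be
contiguous. To compare them as integers, it is enough that they appear in
the right order. Sorting all edges by the position they test puts
\emph{every} path in the right order at once. This has two consequences.
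\begin{itemize}
\item The query never has to be permuted. It only has to be
\emph{stretched}, by repeating some of its blocks
(Section~\ref{sec:stretch}).
\item No path has to be stored. An edge lies on the path to leaf $q$
exactly when $q$ is in the interval of leaves below it, and this can be
tested for all edges in parallel (Section~\ref{sec:fast}).
\end{itemize}

The remaining ingredients are known. The binary search and its comparison
rule come from \cite[Lemma~1]{CFHK}. Finding a successor by two blind
searches appears in \cite{FG,GORR,CFHK,PT14}. Our path mask plays the
role of one row of the stored ``don't care'' matrix of \cite{PT14}, and
parallel comparison by subtraction is used as in \cite{FW}. Moving data
according to the binary digits of its displacement is a classical routing
technique \cite{NS,Warren}, and a relative of it is Phase~6 of the
selector in \cite{CFHK}.

\section{Stretching a Word}\label{sec:stretch}

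Bit $0$ of a word is the least significant, and $x[i]$ denotes bit $i$ of
$x$. Let $b=\lceil\log w\rceil+1$. A \emph{vector} is an integer
$X=\sum_{j<m}X_j2^{jb}$ with $m=O(w/\log w)$ \emph{fields}
$0\le X_j<2^b$. It occupies $O(1)$ words, so a comparison of two vectors
as integers, or a basic operation modulo $2^{mb}$, takes $O(1)$ basic
operations on words. We view a query $x$ as a vector by padding it with
leading zeros. Its first $\lceil w/b\rceil$ fields are its \emph{blocks}.

Let $E$ be the vector with every field equal to $1$. For $0\le t<b$ define
\[
\fil(Y,t)=(c\ll b)-c,\qquad\text{where } c=(Y\gg t)\wedge E .
\]
Since this equals $(2^b-1)c$, its field $j$ is all ones if bit $t$ of
$Y_j$ is set, and is zero otherwise.

\begin{lemma}\label{lem:stretch}
Let $D$ be a vector with $D_0=0$ and $D_{j+1}-D_j\in\{0,1\}$ for all
$j<m-1$. Given $D$, $E$ and a vector $x$, we can compute in $O(\log w)$
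basic operations the vector $\str(x,D)$ whose field $j$ is $x_{j-D_j}$.
\end{lemma}

\begin{proof}
Start with $X=x$. For $t=b-1,\ldots,0$ let $F=\fil(D,t)$ and set
\[
X\gets (X\wedge\neg F)\vee\bigl((X\ll 2^tb)\wedge F\bigr),
\]
where $2^tb$ is computed as $b\ll t$. In round $t$, each field $j$ for
which bit $t$ of $D_j$ is set copies field $j-2^t$.

We claim that after round $t$ field $j$ holds $x_{j-d}$, where $d$ is
$D_j$ rounded down to a multiple of $2^t$. For $t=b$ this describes the
initial state, and for $t=0$ it is the lemma. Consider round $t$, and let
$d'$ be $D_j$ rounded down to a multiple of $2^{t+1}$. If bit $t$ of
$D_j$ is zero, then $d=d'$ and the field is unchanged. Otherwise
$d=d'+2^t$, so $j\ge D_j\ge2^t$. As $D$ grows by $0$ or $1$ at each step,
\[
d'\le D_j-2^t\le D_{j-2^t}\le D_j<d'+2^{t+1}.
\]
Thus $D_{j-2^t}$ also rounds down to $d'$. By induction, the field that
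is copied holds $x_{j-2^t-d'}=x_{j-d}$. \qed
\end{proof}

\section{$\gamma$-nodes}\label{sec:gamma}

We now prove Theorem~\ref{thm:node} for keys $y_0<\cdots<y_{k-1}$. We
first reduce both queries to blind searches, and then show how to perform
a blind search in $O(\log w)$ operations.

\subsection{Construction of Slow $\gamma$-nodes}

The \emph{blind trie} of a single key is a leaf. For a larger set, the
root \emph{tests} the highest position $i$ at which the keys do not all
agree. Its left edge, labelled $0$, leads to the trie of the keys with
bit $i$ equal to $0$. Its right edge, labelled $1$, leads to the trie of
the others. The trie has $2k-2$ edges, its leaves from left to right are
$y_0,\ldots,y_{k-1}$, and the tested positions strictly decrease along
every downward path.

The \emph{blind search} for $x$ starts at the root, and at a node that
tests $i$ it follows the edge labelled $x[i]$. Let
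$\bs(x)\in\{0,\ldots,k-1\}$ be the number of the leaf where it ends.
Prefixes are read from the most significant bit.

\begin{lemma}\label{lem:prefix}
Let $p$ be a prefix of some key. If $x$ starts with $p$, then so does
$y_{\bs(x)}$. Moreover, $\bs(p0\cdots0)$ and $\bs(p1\cdots1)$ are the
ranks of the first and last keys that start with $p$.
\end{lemma}

\begin{proof}
Follow the path from the root to a key with prefix $p$, and stop at the
first node $v$ that is a leaf or tests a position beyond $p$. Every
earlier choice is dictated by $p$. Hence the search for any word that
starts with $p$ reaches $v$, and in particular all keys with prefix $p$
are below $v$. Conversely, the keys below $v$ agree on all positions of
$p$, so they all start with $p$. From $v$ on, the search for $p0\cdots0$
always turns left and the search for $p1\cdots1$ always turns right. \qed
\end{proof}

Part~2 of Theorem~\ref{thm:node} thus takes two blind searches. For
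part~1, compute $\bs(x)$ and read $y=y_{\bs(x)}$. If $y=x$ we are done.
Otherwise let $i$ be the highest position at which $x$ and $y$ differ,
and let $p$ and $p'$ be the prefixes of $y$ and $x$ that end at
position~$i$. They differ only in their last bit. No key starts with
$p'$, since by Lemma~\ref{lem:prefix} $y$ would then do so. In sorted
order, $x$ therefore falls immediately before or immediately after the
keys that start with $p$. With $s=2^i-1$, Lemma~\ref{lem:prefix} shows
that the rank of $x$ is
\[
r=\begin{cases}
\bs(y\wedge\neg s) & \text{if } x<y,\\
\bs(y\vee s)+1 & \text{if } x>y.
\end{cases}
\]
To obtain $s$, start with $s=(x\oplus y)\gg1$ and set
$s\gets s\vee(s\gg2^t)$ for $t=0,\ldots,b-2$. The successor is $y_r$, or
does not exist if $r=k$. In all we have used two blind searches, two keys
and $O(\log w)$ other operations.

\subsection{Improving the running time}\label{sec:fast}

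\noindent{\bf The words of the $\gamma$-node:}
The \emph{position} of an edge is the position tested by its upper
endpoint. We assign fields from field $0$ upwards as follows. For each
block of the query in turn, we take one \emph{spare} field, followed by
one field for each edge whose position lies in that block. The edges are
taken in increasing order of position, with ties broken arbitrarily. This
gives $m=\lceil w/b\rceil+2k-2=O(w/\log w)$ fields.

The index consists of the constants $b,k,m,E$ and five vectors
$D,L,R,M,V$. The value $D_j$ is the number of edge fields among fields
$0,\ldots,j$. If field $j$ belongs to an edge with position $i$ and label
$\lambda$, then
\[
[L_j,R_j]=\text{the leaves below the edge},\qquad
M_j=2^{\,i\bmod b},\qquad V_j=\lambda M_j .
\]
In spare fields $L,R,M,V$ are zero. Since $k\le w\le2^{b-1}$, we have
$D_j<2^b$ and $L_j,R_j<2^{b-1}$. So all values fit in their fields, and
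the index takes $O(1)$ words.

The vector $D$ satisfies the hypothesis of Lemma~\ref{lem:stretch}. If
field $j$ was assigned to block $g$ (counting from $0$), then fields
$0,\ldots,j$ include exactly $g+1$ spare ones, so $j-D_j=g$. Consequently,
in $X=\str(x,D)$ the field of an edge with position $i$ holds the block
of $x$ that contains $x[i]$, and $M$ marks that very bit.

\begin{lemma}\label{lem:test}
For $0\le q<k$, let $P$ be the vector that equals $M$ in the fields with
$L_j\le q\le R_j$ and is zero elsewhere. Then $\bs(x)\ge q$ if and only if
$X\wedge P\ge V\wedge P$ as integers.
\end{lemma}

\begin{proof}
The vector $P$ has one set bit for each edge on the path to leaf $q$. At
the bit of an edge with position $i$, the vector $X$ has $x[i]$ and $V$
has the label of the edge. Positions decrease down the path, so edges
nearer the root have more significant bits.

If the two integers are equal, the search follows the whole path and
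$\bs(x)=q$. Otherwise, their most significant difference belongs to the
first edge of the path that the search does not take. If $X\wedge P$ is
the larger, the search turns right where the path turns left, and
$\bs(x)>q$. If it is the smaller, then likewise $\bs(x)<q$. \qed
\end{proof}

\noindent{\bf Implementing the blind search:}
We determine $\bs(x)$ one binary digit at a time. Along with the current
value $q$ we keep the vector $Q$ that has $q$ in every field.

\begin{algorithmic}
\State $X\gets\str(x,D)$;\quad $H\gets E\ll(b-1)$;\quad $q\gets0$;\quad $Q\gets0$
\For{$t=b-2,\ldots,0$}
  \State $q'\gets q+2^t$;\quad $Q'\gets Q+(E\ll t)$
  \State $P\gets M\wedge\fil\bigl((Q'+H-L)\wedge(R+H-Q'),\ b-1\bigr)$
  \If{$q'<k$ and $(X\wedge P)\ge(V\wedge P)$}
     \State $q\gets q'$;\quad $Q\gets Q'$
  \EndIf
\EndFor
\State \Return $q$
\end{algorithmic}

\begin{lemma}\label{lem:search}
This procedure returns $\bs(x)$ after $O(\log w)$ basic operations, and
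it reads only the index.
\end{lemma}

\begin{proof}
The numbers $q'$, $L_j$ and $R_j$ are all less than $2^{b-1}$. Hence
$q'+2^{b-1}-L_j$ lies in $[1,2^b-1]$. It is therefore field $j$ of
$Q'+H-L$, and its top bit is set exactly when $L_j\le q'$. In the same
way, the top bit of field $j$ of $R+H-Q'$ is set exactly when
$q'\le R_j$. So for $q'<k$, the vector $P$ is that of
Lemma~\ref{lem:test} for leaf $q'$. As $\bs(x)<k$, the candidate $q'$ is
accepted exactly when $q'\le\bs(x)$. It follows that after round $t$, the
value $q$ is $\bs(x)$ rounded down to a multiple of $2^t$. The stretch
takes $O(\log w)$ operations, and each of the $b-1$ rounds takes $O(1)$.
\qed
\end{proof}

This completes the proof of Theorem~\ref{thm:node}, and hence of
Theorem~\ref{thm:main}.

\smallskip
\noindent{\bf An example:}
Let $w=16$, so that $b=5$, and take the keys $0$, $2^3$, $2^{13}$ and
$2^{13}+2$. The root tests position $13$, and its children test positions
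$3$ and $1$. The fields are as follows, with the most significant on the
left and dashes in spare fields.
\[
\begin{array}{l|cccccccccc}
j & 9&8&7&6&5&4&3&2&1&0\\ \hline
D_j & 6&6&5&4&4&4&3&2&1&0\\
\text{block } j-D_j & 3&2&2&2&1&0&0&0&0&0\\
\text{position} & -&13&13&-&-&3&3&1&1&-\\
\text{label} & -&1&0&-&-&1&0&1&0&-\\
{[L_j,R_j]} & -&[2,3]&[0,1]&-&-&[1,1]&[0,0]&[3,3]&[2,2]&-
\end{array}
\]
For leaf $2$ the mask $P$ keeps fields $8$ and $1$, so the test compares
the two-bit number $x[13]\,x[1]$ with $10$.

\section{Open Issues}

The proof leaves the additive $O(\log w)$ in Theorem~\ref{thm:main} as it
was. It does not decide whether a $\gamma$-node can be searched in
$o(\log w)$ basic operations, a question raised in \cite{CFHK}. A faster
version of this construction would have to shorten three loops: the
stretch, the binary search, and the computation of the mask $s$.

\appendix
\section{Recovering the bit selector}

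Nothing above uses this appendix. Cohen et al.\ also present their bit
selector as a result of separate interest, so we note that it follows
from Lemma~\ref{lem:stretch} and one Bene\v{s} network \cite{Benes}. The
classical fact needed is that every permutation of $m=2^h$ items is a
product of $2h-1$ stages, each of which swaps some disjoint pairs of
items at one common distance.

\begin{proposition}[\cite{CFHK}]
For any positions $i_1,\ldots,i_k$ with $k\le w/\log w$, repetitions
allowed, there are $O(1)$ words from which the string
$x[i_1]\cdots x[i_k]$ can be computed for any $x$ in $O(\log w)$ basic
operations.
\end{proposition}

\begin{proof}
Round $b$ up to a power of two. Define $D$ and $M$ as in
Section~\ref{sec:fast}, with the $k$ positions in place of the edges. Add
spare fields until $m$ is a power of two and $m\ge b$. We still have
$mb=O(w)$. Each field of $\str(x,D)\wedge M$ is at most $2^{b-1}$, so
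adding $2^{b-1}-1$ to it causes no overflow, and sets its top bit exactly
when the field was nonzero. A shift and a mask now give a vector $Y$ with
the requested bits in the lowest bits of their fields, and zeros
elsewhere.

Next form $\bigvee_{s<b}\bigl(Y\gg s(m-1)\bigr)$ and keep its $m$ low
bits. This folding corresponds to Phase~4 in \cite{CFHK}. The bit at
$sm+rb$, where $0\le s<b$ and $0\le r<m/b$, survives only in term $s$,
and it lands at $rb+s$. The requested bits thus occupy distinct known
places among $m$ bits, and the other bits are zero. A Bene\v{s} network
puts them in order. Each of its stages takes $O(1)$ operations, given its
distance and an $m$-bit mask, and these data total $O(m\log m)=O(w)$
bits. \qed
\end{proof}

\end{document}
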